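\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\re}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmbibl}{Theorem}
\renewcommand{\thethmbibl}{\Alph{thmbibl}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{open}{Open problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\title{Optimal constants in the ultimate velocity bounds for linear second order evolution equations with damping and bounded forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
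We study the best constant $K$ in the estimate $\limsup\|u'(t)\|\leq K\limsup\|f(t)\|$ for the equation $u''+Bu'+Au=f$ in a Hilbert space. The operators $A$ and $B$ are symmetric, satisfy $cI\leq B\leq CA$, and need not commute.

In dimension $d$ we show that $cK<1+\sqrt{d}$, and that this constant is optimal. In arbitrary dimension we give an explicit bound of the form $cK\leq 1+\frac12\sqrt{\log(cC)}+o(1)$ as $cC\to+\infty$, in which both terms are optimal. When $B=cI$ we prove that $K$ is strictly decreasing in $c$, and we determine $cK$ up to a vanishing error for every operator $A$. For the damped wave equation in any bounded domain the result is $cK=1+\sqrt{(\log c)/2}+o(1)$.

This settles three problems raised by Ghisi, Giraudo, Gobbino and Haraux.

\vspace{2ex}
\noindent{\bf Mathematics Subject Classification:} 35B40, 34D05, 34C11, 35L90.
\end{abstract}

\section{Introduction}

This paper is about the largest velocity that a bounded force can sustain in a damped linear system.

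The question goes back to W.~S.~Loud~\cite{loud}, who treated a nonlinear oscillator with one degree of freedom and damping coefficient $c$. He showed that the velocity is ultimately bounded by $4/c$ times the size of the force. Energy methods for this problem and for its vector versions were developed in~\cite{FH09,FH13}. Here we deal with the equation
\begin{equation}
u''(t)+Bu'(t)+Au(t)=f(t)
\label{eqn:AB}
\end{equation}
in a real separable Hilbert space $H$. The operator $A$ is self-adjoint and positive, with $b:=\min\sigma(A)>0$. Setting $V:=D(A^{1/2})$, the operator $B:V\to V'$ is symmetric and satisfies
\begin{equation}
c\|v\|^{2}\leq\langle Bv,v\rangle\leq C\|A^{1/2}v\|^{2}
\qquad\forall v\in V
\label{hp:AB}
\end{equation}
for some positive $c$ and $C$. We call such a pair $(A,B)$ \emph{$(c,C)$-admissible}. We denote by $K(A,B)$ the least constant $K$ such that
\begin{equation}
\limsup_{t\to+\infty}\|u'(t)\|\leq K\limsup_{t\to+\infty}\|f(t)\|
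\label{defn:K}
\end{equation}
for every $f\in L^{\infty}((0,+\infty),H)$ and every weak solution to (\ref{eqn:AB}); the limsup of $\|f\|$ is the essential one. In the case of scalar damping $B=cI$ we write $K(A,c)$, and we can take $C=c/b$.

\paragraph{\textmd{\textit{Previous results}}}

For general damping operators, the best estimate we know of is due to Aloui and Haraux. We state it in the form recalled in~\cite{GGGH}.

\begin{thmbibl}[{see \cite[Theorem~2.1]{AH}}]\label{thmbibl:AH}
Every $(c,C)$-admissible pair satisfies
\[
c\,K(A,B)\leq\max\left\{\sqrt{3cC},\ 3/\sqrt{2}\right\}.
\]
\end{thmbibl}

For $B=cI$ this bound on $K$ does not vanish as $c\to+\infty$, unlike Loud's. Ghisi, Giraudo, Gobbino and Haraux removed this defect, and discovered that a logarithm is the price to pay. Their paper is the closest to the present one.

\begin{thmbibl}[{see \cite[Theorems~3.1, 4.1 and 4.2]{GGGH}}]\label{thmbibl:GGGH}
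Let $B=cI$.
\begin{enumerate}
\item If $H=\re$, then $c\,K(A,c)<2$, and $K(A,c)$ decreases with $c$.
\item If $\dim H=d$, then $c\,K(A,c)<2\sqrt{d}$. For every $\delta>0$ there is a $d\times d$ matrix $A$ such that $c\,K(A,c)\geq(1-\delta)\sqrt{d+3}$ for large $c$.
\item In any dimension, $c\,K(A,c)\leq 4\sqrt{\log_{2}\max\{c^{2}/b,4\}}$, and the right-hand side can be replaced by $4$ when $c^{2}\leq 4b$.
\item If $A$ has an unbounded sequence of eigenvalues, then $c\,K(A,c)\to+\infty$ as $c\to+\infty$. If along a subsequence the ratios of consecutive eigenvalues lie in $[R_{0},R]$, where $R_{0}>1$ is a suitable absolute constant, then $c\,K(A,c)\geq\frac12\sqrt{\log c/\log R}$ for large $c$.
\end{enumerate}
\end{thmbibl}

The same paper asks whether $K(A,c)$ decreases with $c$ in the vector case, what the optimal constant is in dimension $d$, and what can be said for general $B$ (Open problems~3, 4 and~5 in~\cite{GGGH}). We are not aware of later progress on these questions. The proofs of the upper bounds in Theorem~\ref{thmbibl:GGGH} split $H$ into spectral subspaces of $A$, and this is of no use unless $B$ commutes with $A$.

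\paragraph{\textmd{\textit{Our results}}}

We answer all three questions, and we replace the upper bounds above by ones with optimal constants.

Our main result is Theorem~\ref{thm:upper}. It states that every $(c,C)$-admissible pair satisfies
\[
c\,K(A,B)\leq 1+\frac12\sqrt{\log(2\kappa\log\kappa)},
\qquad\mbox{where }\kappa:=\max\{cC,4\},
\]
and that in dimension $d$, whatever the value of $C$,
\[
c\,K(A,B)<1+\sqrt{d}.
\]
Thus the power of $cC$ in Theorem~\ref{thmbibl:AH} becomes a logarithm. Even for $B=cI$, the leading coefficient in Theorem~\ref{thmbibl:GGGH}(3) is divided by $8/\sqrt{\log 2}\approx 9.6$.

Next we turn to scalar damping. In Theorem~\ref{thm:asympt} we compute $c\,K(A,c)$ up to an error that vanishes as $c\to+\infty$, for an arbitrary operator $A$, in terms of its spectrum. From this we deduce in Theorem~\ref{thm:lower} that $1+\sqrt{d}$ cannot be lowered, and that
\[
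c\,K(A,c)=1+\sqrt{\frac{\log c}{2}}+o(1)
\]
for a class of operators that includes those of the wave, plate and beam equations. Hence both the additive constant $1$ and the factor $1/2$ in our general bound are optimal. Lastly, in Theorem~\ref{thm:monotone} we prove that $c\mapsto K(A,c)$ is strictly decreasing for every $A$.

Some of our tools are classical. These are the expression of $K$ as an $L^{1}$ norm of the impulse response, the energy and virial identities, and the reciprocity of symmetric systems. The idea of estimating the impulse response at time $s+t$ through the states at times $s$ and $t$ comes from the bound of its $L^{1}$ norm by Hankel singular values, see~\cite{GCP}. The use of widely separated eigenvalues for lower bounds is taken from~\cite{GGGH}.

\paragraph{\textmd{\textit{Structure of the paper}}}

Section~\ref{sec:free} reduces the problem to the study of certain solutions of the homogeneous equation. Section~\ref{sec:general} contains the upper bounds. Section~\ref{sec:scalar} is devoted to scalar damping, where we prove the asymptotic formula, optimality and monotonicity. Some remaining questions are listed in section~\ref{sec:open}.

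\section{Optimal bounds and free solutions}\label{sec:free}

\subsection{Functional setting and definitions}

Let $(A,B)$ be $(c,C)$-admissible. On the space $\X:=V\times H$, with squared norm $\|A^{1/2}u\|^{2}+\|v\|^{2}$, we consider the operator
\[
\G(u,v):=(v,-Au-Bv),\qquad D(\G):=\{(u,v)\in V\times V:Au+Bv\in H\}.
\]
It is dissipative, and $I-\G$ is onto by the Lax--Milgram lemma. Hence it generates a contraction semigroup $S(t)$. Weak solutions to (\ref{eqn:AB}) are the mild solutions to $U'=\G U+(0,f)$.

Along a trajectory $(u(t),v(t))$ of the semigroup we set
\[
P:=\|A^{1/2}u\|^{2},\qquad E:=\|v\|^{2}+P,\qquad F:=\langle u,v\rangle+\tfrac12\langle Bu,u\rangle .
\]
For initial data in $D(\G)$ a direct computation gives
\begin{equation}
E'=-2\langle Bv,v\rangle\leq-2c\|v\|^{2}=-2c(E-P),
\qquad
F'=\|v\|^{2}-P.
\label{eqn:EF}
\end{equation}
Since $|F|$ is bounded by a multiple of $E$, for small $\eta>0$ the function $E+\eta F$ is equivalent to $E$, and its derivative is at most $-\eta E$. Thus $\|S(t)\|$ decays exponentially, with constants that depend only on $c$ and $C$.

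For $x\in H$ we call \emph{free solution} the trajectory
\[
(u_{x}(t),v_{x}(t)):=S(t)(0,x),
\]
and we denote by $P_{x}$ and $E_{x}$ the corresponding functions $P$ and $E$. We also set
\begin{equation}
Z_{x}(t):=2c\int_{0}^{t}e^{-2c(t-s)}P_{x}(s)\,ds.
\label{defn:Z}
\end{equation}

\subsection{Basic properties of free solutions}

\begin{lemma}\label{lemma:free}
For all $x,y\in H$ and all $s,t\geq0$ we have
\begin{gather}
\int_{0}^{\infty}Z_{x}\,dt=\int_{0}^{\infty}P_{x}\,dt=\int_{0}^{\infty}\|v_{x}\|^{2}\,dt\leq\frac{\|x\|^{2}}{2c},
\label{th:equi}\\[1ex]
E_{x}(t)\leq e^{-2ct}\|x\|^{2}+Z_{x}(t),
\label{th:EZ}\\[1ex]
\langle v_{x}(s+t),y\rangle=\langle v_{x}(s),v_{y}(t)\rangle-\langle A^{1/2}u_{x}(s),A^{1/2}u_{y}(t)\rangle.
\label{th:recip}
\end{gather}
\end{lemma}

\begin{proof}
For data in $D(\G)$, integrating (\ref{eqn:EF}) we find
\begin{gather*}
2c\int_{0}^{t}\|v\|^{2}\,ds\leq E(0),
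\qquad
F(t)-F(0)=\int_{0}^{t}(\|v\|^{2}-P)\,ds,\\
E(t)\leq e^{-2ct}E(0)+2c\int_{0}^{t}e^{-2c(t-s)}P(s)\,ds.
\end{gather*}
By density these relations hold for all data in $\X$. The third one is (\ref{th:EZ}). For a free solution $F(0)=0$ and $F(t)\to0$ as $t\to+\infty$, so that the first two, together with Fubini's theorem, give (\ref{th:equi}).

Let $J(u,v):=(-u,v)$. For $\xi=(u,v)$ and $\zeta=(\varphi,\psi)$ in $D(\G)$, the expression
\[
\langle J\G\xi,\zeta\rangle_{\X}=-\langle Av,\varphi\rangle-\langle Au,\psi\rangle-\langle Bv,\psi\rangle
\]
is symmetric in $\xi$ and $\zeta$. Hence $r\mapsto\langle JS(r)\xi,S(t-r)\zeta\rangle_{\X}$ has zero derivative in $[0,t]$, and therefore
\[
\langle JS(t)\xi,\zeta\rangle_{\X}=\langle J\xi,S(t)\zeta\rangle_{\X}.
\]
By density this holds for all $\xi,\zeta\in\X$. The choice $\xi=S(s)(0,x)$ and $\zeta=(0,y)$ yields (\ref{th:recip}).
\end{proof}

\begin{lemma}\label{lemma:L1}
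The optimal bound is given by
\begin{equation}
K(A,B)=\sup_{\|x\|=1}\int_{0}^{\infty}\|v_{x}(t)\|\,dt.
\label{th:L1}
\end{equation}
\end{lemma}

\begin{proof}
By \cite[Theorem~2.2]{GGGH}, which applies to every exponentially decaying semigroup, $K(A,B)$ equals the supremum of $\|u'(0)\|$ when $f$ ranges over the unit ball of $L^{\infty}(\re,H)$ and $u$ is the solution that is bounded on $\re$. This solution satisfies
\[
(u(0),u'(0))=\int_{0}^{\infty}S(t)(0,f(-t))\,dt.
\]
Identity (\ref{th:recip}) with $s=0$ says that the operator $x\mapsto v_{x}(t)$ is symmetric. Consequently
\[
\langle u'(0),x\rangle=\int_{0}^{\infty}\langle f(-t),v_{x}(t)\rangle\,dt,
\]
and it remains to take the supremum over $f$ and over unit vectors $x$.
\end{proof}

\begin{rmk}[Scaling]\label{rmk:scaling}
The change of variable $t\mapsto ct$ shows that
\[
c\,K(A,B)=K(A/c^{2},B/c),
\]
and the pair $(A/c^{2},B/c)$ is $(1,cC)$-admissible. In most proofs we can therefore assume that $c=1$.
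\end{rmk}

\section{Optimal velocity bounds for general damping}\label{sec:general}

In this section no commutation between $A$ and $B$ is assumed, and $B$ may be unbounded.

\begin{thm}[Upper estimates]\label{thm:upper}
Let $(A,B)$ be a $(c,C)$-admissible pair in $H$.
\begin{enumerate}
\item \emph{(General case).} Setting $\kappa:=\max\{cC,4\}$, we have
\begin{equation}
K(A,B)\leq\frac1c\left(1+\frac12\sqrt{\log(2\kappa\log\kappa)}\right).
\label{th:log}
\end{equation}
\item \emph{(Finite dimensional case).} If $H$ has finite dimension $d$, then
\begin{equation}
K(A,B)<\frac{1+\sqrt{d}}{c}.
\label{th:dim}
\end{equation}
\end{enumerate}
\end{thm}

\begin{rmk}[Comparison with the known bounds]
When $cC\leq4$, estimate (\ref{th:log}) gives $cK<1.78$. When $cC>4$, it implies $cK\leq1+\sqrt{\log(cC)/2}$. Thus it improves the velocity bounds of Theorem~\ref{thmbibl:AH} and Theorem~\ref{thmbibl:GGGH}(3) for all values of the parameters. Estimate (\ref{th:dim}) improves the bound $2\sqrt{d}/c$ for every $d\geq2$.
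\end{rmk}

\subsection{Proof of Theorem~\ref{thm:upper} -- General case}

We assume that $c=1$, so that $C\leq\kappa$. We fix a unit vector $x$, and we drop it from the notation. We set
\[
T:=2\kappa\log\kappa,\qquad L:=\log T,
\]
and we estimate the integral in (\ref{th:L1}) separately on $(0,T)$ and on $(T,+\infty)$. Since $\kappa\geq4$, we have $T\leq\kappa^{2}$ and $2.4\leq L\leq\kappa$.

\paragraph{\textmd{\textit{Estimate up to time $T$}}}

From (\ref{defn:Z}) we have $Z'=2(P-Z)$ and $Z(0)=0$. Hence (\ref{th:EZ}) gives
\begin{equation}
\|v(t)\|^{2}=E(t)-P(t)\leq e^{-2t}-\tfrac12Z'(t).
\label{est:vZ}
\end{equation}

Let $\ell:=2\sqrt{L}$ and $t_{0}:=\log\ell$, so that $1<t_{0}<T$. We introduce the weight
\[
w(t):=\begin{cases}
e^{t} & \mbox{if }0\leq t\leq t_{0},\\
\ell\,(1+t-t_{0}) & \mbox{if }t\geq t_{0}.
\end{cases}
\]
It is of class $C^{1}$, and it satisfies $w(t)\leq e^{t}$ and $0<w'(t)\leq\ell$. We multiply (\ref{est:vZ}) by $w$ and integrate by parts. Since $Z\geq0$, and its integral is at most $1/2$ by (\ref{th:equi}), we obtain
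\[
\int_{0}^{T}w\|v\|^{2}\,dt\leq\int_{0}^{T}e^{-t}\,dt-\frac{w(T)Z(T)}{2}+\frac12\int_{0}^{T}w'Z\,dt\leq1+\frac{\ell}{4}.
\]
Moreover
\[
\int_{0}^{T}\frac{dt}{w}=1-\frac1\ell+\frac{\log(1+T-t_{0})}{\ell}\leq1+\frac{L-1}{\ell}.
\]
From $2\|v\|\leq w\|v\|^{2}+1/w$ we conclude that
\begin{equation}
\int_{0}^{T}\|v\|\,dt\leq1+\frac{\ell}{8}+\frac{L-1}{2\ell}=1+\frac{\sqrt{L}}{2}-\frac{1}{4\sqrt{L}}.
\label{est:head}
\end{equation}

\paragraph{\textmd{\textit{Estimate after time $T$}}}

Let $0<\ep<1/\kappa$. We set
\[
B_{\ep}:=B-2\ep I,\qquad A_{\ep}:=A-\ep B+\ep^{2}I,
\]
where $A_{\ep}$ is the self-adjoint operator defined by this sum of forms on $V$. By (\ref{hp:AB}),
\begin{equation}
\|A_{\ep}^{1/2}y\|^{2}\geq(1-\ep C)\|A^{1/2}y\|^{2}+\ep^{2}\|y\|^{2}\qquad\forall y\in V.
\label{est:Aep}
\end{equation}
Since $\ep C<1$, the form is closed on $V$, and the pair $(A_{\ep},B_{\ep})$ is admissible with lower constant $1-2\ep\geq1/2$.

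The substitution $z=e^{\ep t}u$ turns the homogeneous equation for $(A,B)$ into the one for $(A_{\ep},B_{\ep})$. This is a direct computation for data in $D(\G)$, and it extends to all data by density. In our case $z(0)=0$ and $z'(0)=x$, so that $z$ is a free solution for the new pair. From (\ref{est:Aep}) and (\ref{th:equi}) we obtain
\[
\ep^{2}\int_{0}^{\infty}\|z\|^{2}\,dt\leq\int_{0}^{\infty}\|A_{\ep}^{1/2}z\|^{2}\,dt=\int_{0}^{\infty}\|z'\|^{2}\,dt\leq1.
\]
Now $e^{\ep t}v=z'-\ep z$, and the integral of $\langle z',z\rangle$ over $(0,+\infty)$ is zero. Therefore
\[
\int_{0}^{\infty}e^{2\ep t}\|v\|^{2}\,dt=\int_{0}^{\infty}\left(\|z'\|^{2}+\ep^{2}\|z\|^{2}\right)dt\leq2.
\]
By the Cauchy--Schwarz inequality, the integral of $\|v\|$ over $(T,+\infty)$ is at most $\ep^{-1/2}e^{-\ep T}$. Letting $\ep\to1/\kappa$ we find
\begin{equation}
\int_{T}^{\infty}\|v\|\,dt\leq\sqrt{\kappa}\,e^{-T/\kappa}=\kappa^{-3/2}\leq\frac{1}{4\sqrt{L}},
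\label{est:tail}
\end{equation}
where the last inequality holds because $16L\leq16\kappa\leq\kappa^{3}$.

The sum of (\ref{est:head}) and (\ref{est:tail}) gives (\ref{th:log}), by Lemma~\ref{lemma:L1}.\qed

\subsection{Proof of Theorem~\ref{thm:upper} -- Finite dimensional case}

For $d=1$ the claim follows from Theorem~\ref{thmbibl:GGGH}(1), so we assume that $d\geq2$ and $c=1$. The supremum in (\ref{th:L1}) is attained, by compactness, at some unit vector $x$.

For fixed $t$, the map $y\mapsto Z_{y}(t)$ is a nonnegative quadratic form on $H$. Let $X(t)$ be its trace. Applying (\ref{th:equi}) to the vectors of an orthonormal basis we find
\begin{equation}
\int_{0}^{\infty}X(t)\,dt\leq\frac d2.
\label{est:X}
\end{equation}
By (\ref{th:EZ}) we have $E_{y}(t)\leq e^{-2t}+X(t)$ for every unit vector $y$. The right-hand side of (\ref{th:recip}) is at most $\sqrt{E_{x}(s)E_{y}(t)}$. Taking the supremum over $y$ we deduce that
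\begin{equation}
\|v_{x}(s+t)\|\leq\left(e^{-2s}+Z_{x}(s)\right)^{1/2}\left(e^{-2t}+X(t)\right)^{1/2}
\qquad\forall s,t\geq0.
\label{est:st}
\end{equation}

It remains to choose how to split a given time $\tau$ as $s+t$. The choice $s=t$ would only give the constant $\sqrt{2d+2}$, and so we let $s$ run ahead of $t$. We set $\eta:=\sqrt{d}$ and $s_{0}:=\log\eta>0$.

If $0\leq\tau\leq s_{0}$, we take $s=\tau$ and $t=0$. Since $X(0)=0$, we obtain
\[
\|v_{x}(\tau)\|\leq\left(e^{-2\tau}+Z_{x}(\tau)\right)^{1/2}\leq e^{-\tau}+\frac{e^{\tau}}{2}Z_{x}(\tau)\leq e^{-\tau}+\frac\eta2Z_{x}(\tau).
\]

If $\tau\geq s_{0}$, we write $\tau=s_{0}+2t$ and we take $s=s_{0}+t$. Then $\eta e^{-2s}=\eta^{-1}e^{-2t}=e^{-\tau}$, and therefore
\[
\|v_{x}(\tau)\|\leq\frac\eta2\left(e^{-2s}+Z_{x}(s)\right)+\frac1{2\eta}\left(e^{-2t}+X(t)\right)
=e^{-\tau}+\frac\eta2Z_{x}(s_{0}+t)+\frac{X(t)}{2\eta}.
\]

We integrate with respect to $\tau$, noting that $d\tau=2\,dt$ in the second range. From (\ref{th:equi}) and (\ref{est:X}) we conclude that
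\begin{align*}
K(A,B)&\leq1+\frac\eta2\int_{0}^{s_{0}}Z_{x}\,ds+\eta\int_{s_{0}}^{\infty}Z_{x}\,ds+\frac1\eta\int_{0}^{\infty}X\,dt\\
&\leq1+\frac\eta2+\frac{d}{2\eta}-\frac\eta2\int_{0}^{s_{0}}Z_{x}\,ds.
\end{align*}
The first three terms add up to $1+\sqrt{d}$. The last integral is positive because $u_{x}(s)=sx+o(s)$ as $s\to0^{+}$.\qed

\section{Optimal velocity bounds for scalar damping}\label{sec:scalar}

From now on $B=cI$. For every nonempty compact set $\Sigma\subseteq(0,+\infty)$ we define
\begin{equation}
M(\Sigma):=\sup_{\mu}\int_{0}^{\infty}\left(\int_{\Sigma}\lambda^{2}e^{-2\lambda t}\,d\mu(\lambda)\right)^{1/2}dt,
\label{defn:M}
\end{equation}
where $\mu$ ranges over the probability measures on $\Sigma$, and we agree that $M(\emptyset)=0$. This quantity is finite, and it does not change if $\Sigma$ is dilated. We set
\[
M(A,c):=M\left(\sigma(A)\cap(0,c^{2}]\right).
\]
The first result says that this number describes $K(A,c)$ for every operator.

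\begin{thm}[Asymptotic formula]\label{thm:asympt}
There is an absolute constant $\Gamma$ such that, for every self-adjoint $A$ with $\min\sigma(A)>0$ and every $c>0$,
\begin{equation}
\bigl|c\,K(A,c)-1-M(A,c)\bigr|\leq\Gamma\,\frac{\log(2+M(A,c))}{1+M(A,c)}.
\label{th:uniform}
\end{equation}
Moreover, for every fixed $A$, bounded or not,
\begin{equation}
c\,K(A,c)=1+M(A,c)+o(1)\qquad\mbox{as }c\to+\infty.
\label{th:asympt}
\end{equation}
\end{thm}

The second result shows that Theorem~\ref{thm:upper} is sharp already for scalar damping.

\begin{thm}[Exact constants]\label{thm:lower}
\mbox{}
\begin{enumerate}
\item \emph{(Finite dimensional case).} For every $d\geq1$ and every $c_{0}>0$ we have
\[
\sup_{A}\,c_{0}K(A,c_{0})=\sup_{A}\lim_{c\to+\infty}c\,K(A,c)=1+\sqrt{d},
\]
where $A$ ranges over the positive definite symmetric $d\times d$ matrices.
\item \emph{(Operators with small spectral gaps).} If
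\begin{equation}
\dist(\lambda,\sigma(A))=o\left(\frac{\lambda}{\sqrt{\log\lambda}}\right)\qquad\mbox{as }\lambda\to+\infty,
\label{hp:gaps}
\end{equation}
then
\begin{equation}
c\,K(A,c)=1+\sqrt{\frac{\log c}{2}}+o(1)\qquad\mbox{as }c\to+\infty.
\label{th:two-terms}
\end{equation}
\end{enumerate}
\end{thm}

\begin{cor}[Optimality of the general bound]
The supremum of $c\,K(A,B)$ over all $(c,C)$-admissible pairs with $cC\leq\kappa$ is
\[
1+\tfrac12\sqrt{\log\kappa}+o(1)\qquad\mbox{as }\kappa\to+\infty.
\]
\end{cor}

\begin{proof}
The upper bound is (\ref{th:log}). For the lower bound, apply (\ref{th:two-terms}) to an operator with spectrum $[1,+\infty)$, with $c=C=\sqrt\kappa$.
\end{proof}

\begin{rmk}[Waves, plates and beams]
Let $\Omega\subseteq\re^{n}$ be a nonempty bounded open set, and let $A$ be the Dirichlet Laplacian in $L^{2}(\Omega)$. Fix a nonzero $\varphi\in C_{c}^{\infty}(\Omega)$, and set $\psi_{k}(y):=\varphi(y)\cos(ky_{1})$. As $k\to+\infty$ we have $\|\psi_{k}\|\to\|\varphi\|/\sqrt2$ and $\|(A-k^{2})\psi_{k}\|=O(k)$. Hence $\dist(\lambda,\sigma(A))=O(\lambda^{1/2})$, and (\ref{th:two-terms}) holds for the equation
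\[
u_{tt}+cu_{t}-\Delta u=f.
\]
In particular, the first two terms of the expansion depend neither on $\Omega$ nor on $n$. The same functions give $\dist(\lambda,\sigma(A))=O(\lambda^{3/4})$ for every coercive self-adjoint realization of $\Delta^{2}$, so that (\ref{th:two-terms}) holds for plates and beams too.
\end{rmk}

The last result concerns the dependence on the damping coefficient.

\begin{thm}[Monotonicity]\label{thm:monotone}
For every self-adjoint $A$ with $\min\sigma(A)>0$, the function $c\mapsto K(A,c)$ is strictly decreasing in $(0,+\infty)$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:asympt}}

We begin with an estimate from below for $M(A,c)$, which is also the key to (\ref{th:two-terms}).

\begin{lemma}\label{lemma:Q}
For $\lambda\geq b$, let $\rho(\lambda)$ be the largest element of $\sigma(A)\cap[b,\lambda]$. If $c^{2}>b$, then
\[
M(A,c)\geq\frac12\sqrt{Q(c)},\qquad\mbox{where }Q(c):=\int_{b}^{c^{2}}\frac{\rho(\lambda)^{2}}{\lambda^{3}}\,d\lambda.
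\]
In particular, if $A$ is unbounded then $M(A,c)\to+\infty$ as $c\to+\infty$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image under $\rho$ of the probability measure $Q^{-1}\rho^{2}\lambda^{-3}\,d\lambda$ on $[b,c^{2}]$. We use that $\rho(\lambda)\leq\lambda$, and then the Cauchy--Schwarz inequality together with $\int_{0}^{\infty}\lambda e^{-2\lambda t}\,d\lambda=1/(4t^{2})$. We obtain
\[
\left(\int\xi^{2}e^{-2\xi t}\,d\mu(\xi)\right)^{1/2}
\geq\frac{1}{\sqrt Q}\left(\int_{b}^{c^{2}}\frac{\rho^{4}}{\lambda^{3}}e^{-2\lambda t}\,d\lambda\right)^{1/2}
\geq\frac{2t}{\sqrt Q}\int_{b}^{c^{2}}\frac{\rho^{2}}{\lambda}e^{-2\lambda t}\,d\lambda.
\]
Since $\int_{0}^{\infty}2te^{-2\lambda t}\,dt=1/(2\lambda^{2})$, integration in $t$ gives the estimate.

For every $\lambda_{0}\in\sigma(A)$, the integral of $\rho^{2}\lambda^{-3}$ over $[\lambda_{0},2\lambda_{0}]$ is at least $3/8$. Hence $Q(c)\to+\infty$ when $A$ is unbounded.
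\end{proof}

The number $M(\Sigma)$ is a maximal $L^{1}$-regularity constant for a first order equation. The last assertion of the lemma thus reflects the known fact that in Hilbert spaces this kind of regularity forces the generator to be bounded, see~\cite{baillon,GD,JSW}.

In the rest of the proof, $\Gamma_{1},\Gamma_{2},\ldots$ are absolute constants.

\paragraph{\textmd{\textit{Reduction to measures}}}

For a family of functions $k_{\lambda}(t)$, continuous in $(\lambda,t)$, and a closed set $\Sigma\subseteq\re$ of positive numbers, we set
\[
\NN(k,\Sigma):=\sup_{\mu}\int_{0}^{\infty}\|k_{\lambda}(t)\|_{L^{2}(d\mu(\lambda))}\,dt,
\]
where $\mu$ ranges over the probability measures on $\Sigma$, and $\NN(k,\emptyset):=0$. Thus $M(\Sigma)=\NN(\lambda e^{-\lambda t},\Sigma)$. We claim that
\begin{equation}
\NN(k,\Sigma'\cup\Sigma'')^{2}\leq\NN(k,\Sigma')^{2}+\NN(k,\Sigma'')^{2}.
\label{est:subadd}
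\end{equation}
Indeed, a probability measure on the union has the form $\theta\mu'+(1-\theta)\mu''$, and the corresponding integral is at most $\sqrt\theta\,\NN(k,\Sigma')+\sqrt{1-\theta}\,\NN(k,\Sigma'')$.

Let $h_{\lambda}:=g_{\lambda}'$, where $g_{\lambda}''+g_{\lambda}'+\lambda g_{\lambda}=0$, $g_{\lambda}(0)=0$ and $g_{\lambda}'(0)=1$. Then
\begin{equation}
c\,K(A,c)=\NN(h,\Sigma),\qquad\mbox{where }\Sigma:=\sigma(A)/c^{2}.
\label{eqn:KN}
\end{equation}
To see this we can assume that $c=1$. Then $\|v_{x}(t)\|=\|h_{\lambda}(t)\|_{L^{2}(\mu_{x})}$, where $\mu_{x}$ is the spectral measure of $x$, and Lemma~\ref{lemma:L1} gives the inequality $\leq$.

Conversely, every probability measure on $\sigma(A)$ is a weak limit of spectral measures of unit vectors. It is enough to approximate it by a finitely supported measure, and to replace each atom by a vector in the spectral subspace of a short interval around it. Since $\lambda\mapsto h_{\lambda}(t)$ is bounded and continuous, Fatou's lemma gives the inequality $\geq$.

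For $0<\delta\leq1/8$ we set
\[
\Sigma_{\delta}:=\Sigma\cap(0,\delta],\qquad m_{\delta}:=M(\Sigma_{\delta}),\qquad m:=M(\Sigma\cap(0,1])=M(A,c).
\]

\paragraph{\textmd{\textit{Low frequencies}}}

Let us write $h_{\lambda}(t)=e^{-t}-\lambda e^{-\lambda t}+r_{\lambda}(t)$. We claim that
\begin{equation}
\int_{0}^{\infty}\sup_{0<\lambda\leq\delta}|r_{\lambda}(t)|\,dt\leq\Gamma_{1}\delta.
\label{est:r}
\end{equation}
For $\lambda\leq1/8$, let $\alpha>\beta$ be defined by $\alpha+\beta=1$ and $\alpha\beta=\lambda$. Then $\alpha-\beta\geq1/2$, $\lambda\leq\beta\leq2\lambda$ and $\beta-\lambda=\beta^{2}$. From $h_{\lambda}(t)=(\alpha e^{-\alpha t}-\beta e^{-\beta t})/(\alpha-\beta)$ we obtain
\[
r_{\lambda}(t)=\left(e^{-\alpha t}-e^{-t}\right)+\frac{\beta e^{-\alpha t}}{\alpha-\beta}-\left(\beta e^{-\beta t}-\lambda e^{-\lambda t}\right)-\frac{2\beta^{2}e^{-\beta t}}{\alpha-\beta}.
\]
We apply the mean value theorem to the two differences. It follows that $|r_{\lambda}(t)|$ is bounded by an absolute multiple of
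\[
\lambda(1+t)e^{-t/2}+\lambda^{2}(1+\lambda t)e^{-\lambda t},
\]
and hence by an absolute multiple of $\delta(1+t)e^{-t/2}+\min\{\delta^{2},t^{-2}\}$. This proves (\ref{est:r}). As a first consequence,
\begin{equation}
\NN(h-e^{-t},\Sigma_{\delta})\leq m_{\delta}+\Gamma_{1}\delta.
\label{est:low-up}
\end{equation}

Now let $\mu$ be a probability measure on $\Sigma_{\delta}$, and let $\phi(t):=\|\lambda e^{-\lambda t}\|_{L^{2}(\mu)}$. Since $\phi\leq\delta$, we have
\[
\|e^{-t}-\lambda e^{-\lambda t}\|_{L^{2}(\mu)}\geq|e^{-t}-\phi(t)|\geq e^{-t}+\phi(t)-2\min\{e^{-t},\delta\}.
\]
The integral of the minimum is $\delta(1+\log(1/\delta))$. Using (\ref{est:r}) again we deduce that
\begin{equation}
\NN(h,\Sigma)\geq1+m_{\delta}-\Gamma_{2}\,\delta\log(1/\delta)\qquad\mbox{if }\Sigma_{\delta}\neq\emptyset.
\label{est:low-down}
\end{equation}

\paragraph{\textmd{\textit{High frequencies}}}

If an operator $A_{\delta}$ has spectrum $[\delta,+\infty)$, then the pair $(A_{\delta},I)$ is $(1,1/\delta)$-admissible. Thus (\ref{eqn:KN}) and (\ref{th:log}) give
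\[
\NN(h-e^{-t},[\delta,+\infty))^{2}\leq(1+K(A_{\delta},1))^{2}\leq\Gamma_{3}\log(1/\delta).
\]
Together with (\ref{est:subadd}) and (\ref{est:low-up}), this yields
\begin{equation}
\NN(h,\Sigma)\leq1+\NN(h-e^{-t},\Sigma)\leq1+\left\{(m_{\delta}+\Gamma_{1}\delta)^{2}+\Gamma_{3}\log(1/\delta)\right\}^{1/2}.
\label{est:all-up}
\end{equation}
Furthermore, $M([a,2a])\leq\int_{0}^{\infty}2ae^{-at}\,dt=2$ for every $a>0$. Covering $[\delta,1]$ with dyadic intervals, from (\ref{est:subadd}) we obtain
\begin{equation}
m_{\delta}^{2}\leq m^{2}\leq m_{\delta}^{2}+\Gamma_{4}\log(1/\delta).
\label{est:mm}
\end{equation}

\paragraph{\textmd{\textit{Conclusion}}}

Let $m_{0}\geq8$ be an absolute constant such that $s^{2}>\Gamma_{4}\log s$ for all $s\geq m_{0}$.

If $m\geq m_{0}$, we choose $\delta:=1/m$. By (\ref{est:mm}) the set $\Sigma_{\delta}$ is nonempty, and $0\leq m-m_{\delta}\leq\Gamma_{4}(\log m)/m$. Then (\ref{est:low-down}) and (\ref{est:all-up}) give
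\[
|\NN(h,\Sigma)-1-m|\leq\Gamma_{5}\frac{\log m}{m}.
\]
If $m<m_{0}$, then (\ref{est:all-up}) with $\delta=1/8$ bounds $\NN(h,\Sigma)$ by an absolute constant. In view of (\ref{eqn:KN}), this proves (\ref{th:uniform}) in both cases.

If $A$ is unbounded, (\ref{th:asympt}) follows from (\ref{th:uniform}) and Lemma~\ref{lemma:Q}. If $A$ is bounded, for large $c$ we can take $\delta:=\|A\|/c^{2}$. Then $\Sigma_{\delta}=\Sigma$ and $m_{\delta}=m$, and (\ref{th:asympt}) follows from (\ref{est:low-up}) and (\ref{est:low-down}).\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{\textmd{\textit{Statement (1)}}}

By (\ref{th:asympt}), for every matrix $A$ the limit exists and equals $1+M(\sigma(A))$. By scaling, the first supremum does not depend on $c_{0}$, and hence it is not smaller than the second one. By (\ref{th:dim}), it is at most $1+\sqrt d$.

Now let $R>1$, let $A$ have eigenvalues $R,R^{2},\ldots,R^{d}$, and let $\mu$ give mass $1/d$ to each of them. For $i=1,\ldots,d$, on the interval $(R^{-i-1/2},R^{-i+1/2})$ the integrand in (\ref{defn:M}) is at least $d^{-1/2}R^{i}\exp(-R^{i}t)$. These intervals are disjoint, and therefore
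\[
M(\sigma(A))\geq\sqrt d\left(e^{-1/\sqrt R}-e^{-\sqrt R}\right).
\]
The right-hand side tends to $\sqrt d$ as $R\to+\infty$.

\paragraph{\textmd{\textit{Statement (2)}}}

Estimate (\ref{th:log}) with $\kappa=c^{2}/b$ gives
\[
c\,K(A,c)\leq1+\frac12\sqrt{2\log c+O(\log\log c)}=1+\sqrt{\frac{\log c}{2}}+o(1).
\]

For the opposite inequality we use Lemma~\ref{lemma:Q}. The midpoint of $[\rho(\lambda),\lambda]$ lies in $[\lambda/2,\lambda]$, and its distance from $\sigma(A)$ is $(\lambda-\rho(\lambda))/2$. Thus (\ref{hp:gaps}) implies that
\[
\frac{\rho(\lambda)^{2}}{\lambda^{2}}=1-o\left((\log\lambda)^{-1/2}\right).
\]
Integrating against $d\lambda/\lambda$ we find $Q(c)=2\log c+o(\sqrt{\log c})$, and hence
\[
M(A,c)\geq\sqrt{\frac{\log c}{2}}-o(1).
\]
The conclusion follows from (\ref{th:asympt}).\qed

\subsection{Proof of Theorem~\ref{thm:monotone}}

We fix a unit vector $x$. We write $v_{c}(t)=W_{c}(t)x$ for the velocity of the free solution with damping $cI$, and we set
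\[
N(c):=\int_{0}^{\infty}\|v_{c}(t)\|\,dt.
\]
The idea is that, as $c$ varies, $v_{c}$ obeys the forward equation of a jump process on the time axis, and such an equation cannot increase $L^{1}$ norms.

\paragraph{\textmd{\textit{Derivative of the free solution}}}

By Duhamel's formula,
\[
W_{c+h}-W_{c}=-h\,W_{c+h}*W_{c},
\]
where $*$ denotes convolution on the half-line. The norm of $W_{c}(t)$ decays exponentially, locally uniformly in $c$. It follows that $c\mapsto v_{c}$ is locally Lipschitz and differentiable with values in $L^{1}((0,+\infty),H)$, with derivative $\psi:=-W_{c}*v_{c}$.

We now fix $c$, we write $v$ for $v_{c}$, and we claim that
\begin{equation}
\psi(t)=-\frac t2v(t)+\int_{0}^{t}e^{-c(t-\tau)/2}\left(\frac{c\tau}{4}-\frac12\right)v(\tau)\,d\tau.
\label{eqn:psi}
\end{equation}
We compare Laplace transforms for $s>0$. With $R(s):=(s^{2}+cs+A)^{-1}$ we have $\widehat v(s)=sR(s)x$ and $\widehat\psi(s)=-s^{2}R(s)^{2}x$. The transform of the right-hand side of (\ref{eqn:psi}) is
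\[
\frac{\widehat v\,'}{2}-\frac{1}{s+c/2}\left(\frac c4\widehat v\,'+\frac{\widehat v}{2}\right)
=\frac{s\widehat v\,'-\widehat v}{2s+c}=\frac{s^{2}R'(s)x}{2s+c}=-s^{2}R(s)^{2}x,
\]
which proves the claim.

The free solution starts from $0$ and tends to $0$, so that
\begin{equation}
\int_{0}^{\infty}v(\tau)\,d\tau=0.
\label{eqn:mean}
\end{equation}
We can therefore add $\frac12e^{-ct/2}$ times this integral to (\ref{eqn:psi}). We obtain
\begin{equation}
\psi(t)=-\frac t2v(t)+\int_{0}^{\infty}k(t,\tau)v(\tau)\,d\tau,
\label{eqn:jump}
\end{equation}
where
\[
k(t,\tau):=\frac12e^{-ct/2}\cdot\begin{cases}
1-\left(1-\dfrac{c\tau}{2}\right)e^{c\tau/2} & \mbox{if }\tau<t,\\[1ex]
1 & \mbox{if }\tau\geq t.
\end{cases}
\]
This kernel is nonnegative because $(1-r)e^{r}\leq1$ for every real $r$. Moreover
\begin{equation}
\int_{0}^{\infty}k(t,\tau)\,dt=\frac1c-\frac1c\left(1-\frac{c\tau}{2}\right)=\frac\tau2.
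\label{eqn:mass}
\end{equation}

\paragraph{\textmd{\textit{Derivative of the norm}}}

We set $\theta(t):=v(t)/\|v(t)\|$ where $v(t)\neq0$. Where $v(t)=0$ we set $\theta(t):=\psi(t)/\|\psi(t)\|$, or $\theta(t):=0$ if $\psi(t)=0$ as well. By dominated convergence, the right derivative of $N$ exists and is
\[
N_{+}'(c)=\int_{0}^{\infty}\langle\theta(t),\psi(t)\rangle\,dt.
\]
From (\ref{eqn:jump}), (\ref{eqn:mass}) and Fubini's theorem we deduce that
\[
N_{+}'(c)=-\int_{0}^{\infty}\!\!\int_{0}^{\infty}k(t,\tau)D(t,\tau)\,d\tau\,dt,
\qquad D(t,\tau):=\|v(\tau)\|-\langle\theta(t),v(\tau)\rangle.
\]
Since $\|v\|\leq1$, we have $0\leq D\leq2$. By (\ref{eqn:mean}), the integral of $D(t,\cdot)$ over $(0,+\infty)$ equals $N(c)$, and so its integral over $(t,+\infty)$ is at least $N(c)-2t$. Keeping only the region where $\tau\geq t$ and $t\leq N(c)/2$, we find
\begin{equation}
N_{+}'(c)\leq-\frac12\int_{0}^{N(c)/2}e^{-ct/2}(N(c)-2t)\,dt\leq-\frac{N(c)^{2}}{8}e^{-cN(c)/4}.
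\label{est:N'}
\end{equation}

\paragraph{\textmd{\textit{Conclusion}}}

Let $c_{1}<c_{2}$, and let $K_{i}:=K(A,c_{i})>0$. Consider any unit vector $x$ for which $N(c_{2})\geq K_{2}/2$. The function $N$ is locally Lipschitz, and it is decreasing by (\ref{est:N'}). Hence $K_{2}/2\leq N(c)\leq K_{1}$ in $[c_{1},c_{2}]$. Integrating (\ref{est:N'}) we obtain
\[
K_{1}\geq N(c_{1})\geq N(c_{2})+(c_{2}-c_{1})\frac{K_{2}^{2}}{32}e^{-c_{2}K_{1}/4}.
\]
The last term is positive and does not depend on $x$. Taking the supremum over $x$, from Lemma~\ref{lemma:L1} we conclude that $K_{1}>K_{2}$.\qed

\section{Future perspectives and open problems}\label{sec:open}

The first two problems of~\cite{GGGH}, on the bounds for $u(t)$ in the vector case and on Loud's nonlinear equation, are not addressed here. Our results also suggest some new questions.

Estimate (\ref{th:log}) is optimal up to $o(1)$ for large $cC$, but we do not claim that it is exact for any fixed value.

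\begin{open}
For a given $\kappa>0$, compute the supremum of $c\,K(A,B)$ over the $(c,C)$-admissible pairs with $cC\leq\kappa$. Is it enough to consider scalar damping?
\end{open}

The proof of Theorem~\ref{thm:monotone} depends on identity (\ref{eqn:psi}), which is special to scalar damping.

\begin{open}
Is $s\mapsto K(A,B+sI)$ decreasing in $[0,+\infty)$ for every admissible pair?
\end{open}

Finally, the proof of (\ref{th:log}) uses only energy identities once the problem has been dualized, but the duality itself requires linearity.

\begin{open}
Does a bound of order $c^{-1}\sqrt{\log(c^{2}/b)}$, for large $c^{2}/b$, hold for the velocity of solutions to $u''+cu'+\nabla\Phi(u)=f$, when $\Phi(u)-\frac b2\|u\|^{2}$ is convex?
\end{open}

\end{document}
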